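\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{thmtools,thm-restate}

\declaretheorem[numberwithin=subsection]{theorem}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem,style=remark]{remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathbf{D}}

\title[The level four Hitchin connection at quaternion bundles]{A heat equation proof of the abelianization of the $\SL_2$ Hitchin connection at level four}
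\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baier, Bolognesi, Martens and Pauly that identifies, in every genus $g\geq 2$, the level four Hitchin connection for $\SL_2$ with the Mumford-Welters connection on the even third-order theta functions of the Jacobian and of all the Prym varieties. We compare the two connections only at the bundles with quaternion holonomy. There Hitchin's symbol is a sum of three abelian symbols, and the comparison reduces to the Leibniz rule. Conformal blocks and level-rank duality are not used.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a coincidence between two heat equations. The first is satisfied by Riemann's theta function, and gives the Mumford-Welters connection on bundles of abelian theta functions \cite{Mum66,Wel}. The second is due to Hitchin \cite{Hit}, and gives a flat projective connection on the Verlinde bundles. The first connection has finite monodromy. The second in general does not: for $\SL_2$, Masbaum \cite{Mas} found elements of infinite order at every level other than $1,2,4$ and $8$.

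At level four, the Verlinde space of a curve is dual to the sum of the spaces of even third-order theta functions on its Jacobian and its Prym varieties. This is due to Oxbury and Pauly \cite{OP} for a general curve, and to Pauly and Ramanan \cite{PR} for every curve. Baier, Bolognesi, Martens and Pauly \cite{BBMP25} showed that this duality respects the connections, so that the monodromy is finite. Li and Ruan \cite{LR} have since proved a general finiteness theorem for weakly group-theoretical modular categories, by methods which do not identify the connection.

The proof in \cite{BBMP25}, the only one we know of, passes through conformal field theory. For the Jacobian summand it uses Laszlo's comparison with the WZW connection \cite{Las} and Belkale's flatness theorems for conformal embeddings and level-rank duality \cite{Bel}. For the Prym summands it uses twisted conformal blocks \cite{HK}, together with the Prym-Hitchin connection and twisted versions of those three theorems, developed in \cite{BBMP24}. The summands are then assembled by a Grothendieck-Riemann-Roch computation.

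We compare the heat operators directly, at finitely many points of the moduli space. These are the bundles $E$ for which $\End_0E$ is a sum of three distinct line bundles of order two. At such a point the functions involved are critical, so only the symbol of Hitchin's operator matters. Three Prym varieties pass through the point, and the symbol is a sum of their abelian symbols. The required equation becomes the identity
\[
\nabla_3(\theta_1\theta_2\theta_3)=\tfrac23\bigl(\theta_1\nabla_2(\theta_2\theta_3)+\theta_2\nabla_2(\theta_1\theta_3)+\theta_3\nabla_2(\theta_1\theta_2)\bigr)
\]
between classical heat operators, in which $\frac23$ is the value of $\frac{k}{k+2}$ at $k=4$. Linear algebra shows that these points suffice for each summand, and the Schottky-Jung relations match the summands with one another.

About Hitchin's operator we use only its existence, its symbol and its invariance under line bundles of order two. The other inputs are Welters' theorem, the Pfaffian divisors that define the duality, and classical facts on theta functions and Prym varieties. Given the Verlinde formula, the argument also reproves that the duality is an isomorphism.

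Several ingredients come from earlier work. The splitting of the Pfaffian divisor along a Prym variety, the Heisenberg symmetry of the residual divisor, and the use of multiplication of theta functions to prove injectivity are from \cite[\S\S4, 5, 7]{PR}. The Prym loci go back to Narasimhan and Ramanan \cite{NR}, and their intersections were studied in \cite{vGP,AM}. Van Geemen and de Jong \cite{vGdJ} determined Hitchin's operator in genus two by comparing it with an abelian heat operator, in their case along the Kummer surface. The Schottky-Jung factor plays a role similar to ours in the orbifold partition functions of \cite{DVV}. What we add is the computation at the triple points, and the rigidity statement that makes it sufficient.

\subsection{Statement of the main results}

We work over $\CC$, in genus $g\geq2$. Let $C$ be a smooth projective curve with canonical bundle $K$ and Jacobian $J$. Let $M$ be the moduli space of semistable rank two bundles on $C$ with trivial determinant, and $\LL$ the ample generator of $\Pic M$. The spaces $V=H^0(M,\LL^4)$ form the Verlinde bundle $\mathbb V(\SL_2,4)$ on the moduli stack $\mathcal M_g$.

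Put $P_0=\Pic^{g-1}C$, with its theta divisor $\Xi_0=\Theta$. For $0\neq\eta\in J[2]$, let $p:C_\eta\to C$ be the associated \'etale double cover, and put
\[
P_\eta=\{L\in\Pic C_\eta:\ \Nm L=K,\ h^0(L)\text{ even}\},\qquad \Xi_\eta=\{L\in P_\eta:\ h^0(L)>0\}.
\]
Let $W_\eta=H^0(P_\eta,\OO(3\Xi_\eta))_+$ be the space of sections invariant under the involution sending $L$ to its Serre dual. The spaces $\bigoplus_{\eta\in J[2]}W_\eta$ form the bundle
\[
\mathbb W=(\pi_{J*}\Theta^3)_+\oplus\pi_{g*}(\pi_{P*}\Xi^3)_+
\]
on $\mathcal M_g$. Here $\pi_g:\mathcal R_g\to\mathcal M_g$ parametrizes the non-zero $\eta$, and $\pi_J$, $\pi_P$ are the universal families of the $P_0$ and $P_\eta$. The Mumford-Welters connection on this direct sum is written out in \S\ref{sum}.

\begin{restatable*}[Baier-Bolognesi-Martens-Pauly]{theorem}{maintheorem}\label{main}
For every $g\geq2$, the Oxbury-Pauly map
\[
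\Phi:\mathbb W^\vee\longrightarrow\mathbb V(\SL_2,4)
\]
is an isomorphism of vector bundles on $\mathcal M_g$, and it carries the projective Mumford-Welters connection to the Hitchin connection.
\end{restatable*}

\begin{restatable*}{corollary}{maincorollary}\label{finite}
The projective monodromy group of $\mathbb V(\SL_2,4)$ is finite.
\end{restatable*}

\subsection{Organization}
Section \ref{heat} recalls the heat operators, and Section \ref{products} proves two elementary facts about products of three theta functions. Section \ref{kernel} contains the main computation, which gives flatness on each summand. Section \ref{direct} treats the direct sum and completes the proof.

\section{Heat operators}\label{heat}

\subsection{Critical points}
An isomorphism is projectively flat if it intertwines local lifts of the two projective connections up to a scalar one-form. This is a closed condition, and it can be tested on small discs in Teichm\"uller space. We therefore let all objects vary over such a disc $S$, with coordinate $t$, and shrink $S$ when needed.

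Let $X\to S$ be smooth and $\NN$ a line bundle on $X$. A \emph{heat operator} on $\NN$ is a differential operator which, in fiber coordinates and a local frame, has the form
\[
D=\partial_t-\sum\rho^{ij}\partial_i\partial_j+\sum b^i\partial_i+c .
\]
Its \emph{symbol} is $\rho\in\Sym^2T_{X/S}$, which we also view as a quadratic form on covectors. Let $e:S\to X$ be a section, and fix a frame near $e$. If a function $f$ is \emph{critical} at $e$, meaning that its differential along the fibers vanishes there, then
\begin{equation}\label{critical}
(Df)(e)=\frac{d}{dt}f(e)-\rho\cdot\Hess_ef+c(e)f(e).
\end{equation}
The coefficient $c(e)$ does not depend on $f$.

\subsection{Abelian varieties}
By Welters' theorem (\cite{Wel}, \cite[\S2.3.8]{vGdJ}), a relatively ample line bundle $\NN$ on a family of abelian varieties over $S$ has a heat operator, unique up to adding a function of $t$. This operator defines the Mumford-Welters connection. Its symbol depends only on the polarization, and is divided by $n$ when $\NN$ is replaced by $\NN^n$. The same holds for torsors, since they have sections over $S$.

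For a principal polarization with period matrix $\tau(t)$, the operator on theta functions of order $n$, with any characteristic, is
\[
\nabla_n=\partial_t-\frac1n\Delta,\qquad \Delta=\frac1{4\pi i}\sum_{j,k}\dot\tau_{jk}\frac{\partial^2}{\partial z_j\partial z_k}.
\]
It annihilates the functions $\theta\genfrac[]{0pt}{}{m'}{m''}(nz,n\tau)$.

\begin{lemma}\label{descent}
Let $D$ be a heat operator on $\NN$, and $\psi$ a section of $\NN$ that is non-zero on every fiber $X_t$. If $\dv\psi$ is invariant under a group of translations of order $h^0(X_t,\NN)$, then $D\psi\in\OO_S\,\psi$.
\end{lemma}

\begin{proof}
The divisor descends to the quotient by this group, where by Riemann-Roch it defines a principal polarization. There its equation spans the space of sections, so a heat operator sends it to a multiple of itself. This operator pulls back to a heat operator on $\NN$, which differs from $D$ by a function of $t$.
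\end{proof}

\subsection{The Hitchin operator}\label{hitchin}
Let $\mu:H^0(C,K^2)\to\CC$ be the Kodaira-Spencer class of $\partial_t$. By Rauch's variational formula, the symbol attached to the principal polarization of a Jacobian is, up to a universal constant,
\begin{equation}\label{rauch}
\omega\longmapsto\mu(\omega^2),\qquad\omega\in H^0(C,K).
\end{equation}
We normalize $\mu$ so that this constant is $1$. At a stable bundle $E$, the trace form identifies $T_E^*M$ with $H^0(C,\End_0E\otimes K)$, and the counterpart of \eqref{rauch} for $(M,\LL)$ is
\[
Q(\phi)=\mu(\tr\phi^2).
\]
The Hitchin connection at level $k$ is induced by a heat operator on $\LL^k$, over the stable locus, with symbol $Q/(k+2)$. See \cite{Hit,BBMP23} for $g\geq3$ and \cite{vGdJ} for $g=2$. From now on $D$ denotes such an operator for $k=4$, so its symbol is $\frac16Q$.

The group $J[2]$ acts on $M$ by tensor product. The action lifts to $\LL^4$, which is the anticanonical bundle \cite{DN}, and it commutes with $D$. For $g=2$ this is part of the definition in \cite{vGdJ}. For $g\geq3$ the symbol determines $D$ up to a function of $t$, so conjugation changes $D$ by a homomorphism $J[2]\to\OO_S$, which must vanish.

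\section{Triple products of theta functions}\label{products}

In this section $A$ is a principally polarized abelian variety of dimension $h\geq1$, with Riemann theta function $\theta$ and theta divisor $\Xi$. For $a\in A[2]$, let $\theta_a$ be a theta function with half-integer characteristic whose divisor is $\Xi+a$. We write $\langle a,b\rangle\in\mathbb F_2$ for the Weil pairing. Let $W$ be the space of even third-order theta functions, of dimension $(3^h+1)/2$. The product
\[
v_{a,b}=\theta_a\theta_b\theta_{a+b}
\]
is a third-order theta function, and its parity is $(-1)^{\langle a,b\rangle}$.

\subsection{The Leibniz rule}

\begin{lemma}\label{leibniz}
If $\theta_1,\theta_2,\theta_3$ are annihilated by $\nabla_1$, then
\[
\nabla_3(\theta_1\theta_2\theta_3)=\frac23\sum_{k=1}^3\theta_k\nabla_2(\theta_i\theta_j),\qquad\text{where }\{i,j,k\}=\{1,2,3\}.
\]
\end{lemma}

\begin{proof}
Define a symmetric bracket by $\Delta(ff')=f\Delta f'+f'\Delta f+2(f,f')$. Since $\partial_t\theta_i=\Delta\theta_i$, we have $\nabla_2(\theta_i\theta_j)=\frac12(\theta_i\Delta\theta_j+\theta_j\Delta\theta_i)-(\theta_i,\theta_j)$. Both sides of the identity then expand to
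$\frac23\sum_k\bigl(\theta_i\theta_j\Delta\theta_k-\theta_k\,(\theta_i,\theta_j)\bigr)$.
\end{proof}

\subsection{Rigidity}
We call $v_{a,b}$ \emph{admissible} if $\langle a,b\rangle=0$ and $a,b$ span a subspace of $A[2]$ of dimension $\min(h,2)$.

\begin{proposition}\label{rigid}
The admissible products span $W$. If $\Xi$ is irreducible, an endomorphism of $W$ that has all of them as eigenvectors is a scalar.
\end{proposition}

\begin{proof}
If $h=1$, they are the three pairwise non-proportional vectors $\theta\theta_b^2$, $b\neq0$, in the plane $W$, and both assertions are clear. Let $h\geq2$.

The functions $\theta_a(2z)$ form a basis of $H^0(A,\OO(4\Xi))$, and $\OO(4\Xi)$ is projectively normal \cite[Theorem 7.3.1]{BL}. Applying this to $w(2z)$ shows that every $w\in W$ is a cubic polynomial in the $\theta_a$. Keeping the monomials that have the same factors of automorphy and the same parity as $w$, we get
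\[
W=\sum_{a\in A[2]}W(a),\qquad W(a)=\operatorname{span}\{v_{a,b}:b\in a^\perp\}.
\]

Fix $a$, and put $G=a^\perp/\{0,a\}$ and $u=\theta\theta_a$. Translation by $b\in A[2]$ lifts to an operator $T_b$ on the $2^h$-dimensional space of sections of $\OO(\dv u)$, and $T_bT_c=(-1)^{\langle b,c\rangle}T_cT_b$. Let $U$ be the eigenspace of $T_a$ that contains $u$. Its dimension is $2^h$ if $a=0$ and $2^{h-1}$ otherwise, so $|G|=(\dim U)^2>1$. Choose one operator $T_b$ on $U$ for each $b\in G$, with $T_0=1$. These operators have distinct characters under conjugation, so they form a basis of $\End U$. Hence the vectors $T_bu$, which are multiples of $\theta_b\theta_{a+b}$, span $U$, and $W(a)=\theta_aU$. We make two observations.

(1) \emph{The $T_bu$ with $b\neq0$ span $U$.} As $|G|>\dim U$, there is a linear relation among all the $T_bu$, and a suitable translate of it involves $u$.

(2) \emph{If $\Xi$ is irreducible and the $T_bu$ with $b\neq0$ are eigenvectors of $B\in\End U$, then $B$ is a scalar.} Write $B=\sum_{c\in G}\beta_cT_c$. For $b\neq0$ we have
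\[
\sum_{c\in G}(-1)^{\langle b,c\rangle}\beta_cT_cu=T_b^{-1}BT_bu\in\CC u .
\]
So the function $G\to U/\CC u$, $c\mapsto\beta_cT_cu$, has Fourier transform supported at $0$, and is therefore constant. It vanishes at $c=0$, hence everywhere. For $c\neq0$ the divisors of $T_cu$ and $u$ differ, because $\Xi$ is irreducible. Thus $\beta_c=0$.

By (1), each $W(a)$ with $a\neq0$ is spanned by admissible products, and $W(0)$ is spanned by the vectors $\theta\theta_a^2\in W(a)$, $a\neq0$. This proves the first assertion. By (2), an endomorphism as in the statement acts by a scalar on each $W(a)$ with $a\neq0$. The $\theta\theta_a^2$ are then eigenvectors too, and (2) applied to $W(0)$ shows that all these scalars are equal.
\end{proof}

\section{The Oxbury-Pauly map and its heat equation}\label{kernel}

\subsection{Pfaffian divisors}
We recall some facts from \cite{Mum74} and \cite[\S\S2--3]{PR}. Each $P_\eta$ is a torsor under an abelian variety $A_\eta$, principally polarized by $\Xi_\eta$. Its dimension is $h=g$ for $\eta=0$ and $h=g-1$ otherwise. Pull-back identifies $\eta^\perp/\{0,\eta\}$ with $A_\eta[2]$, compatibly with the Weil pairings, and we use the same letter for an element of $\eta^\perp$ and its image. Having chosen a period matrix, we identify $P_\eta$ with $A_\eta$ so that $\Xi_\eta=\dv\theta$. The involution becomes $z\mapsto-z$, and multiplication by $\theta^3$ identifies $W_\eta$ with the space $W$ of Section \ref{products}.

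For $L\in P_\eta$, put $F_L=L\oplus KL^{-1}$ if $\eta=0$, and $F_L=p_*L$ otherwise. This bundle has a non-degenerate $K$-valued quadratic form, and
\[
\det F_L=K\otimes\eta,\qquad F_{L+a}=F_L\otimes a\quad(a\in\eta^\perp).
\]
For a family $F$ of bundles on $C$ whose general member has no cohomology, let $Z(F)$ be the divisor of the determinant of cohomology. It is supported where $h^0(F)>0$, is additive in direct sums, and is unchanged by Serre duality. On $P_\eta$ we have $Z(F_L)=2\Xi_\eta$. On $P_\eta\times M$, the Pfaffian construction of \cite[Proposition 7.9]{LS} gives a section $s_\eta$ of $\OO(3\Xi_\eta)\boxtimes\LL^4$ with
\begin{equation}\label{pfaffian}
2\dv s_\eta=Z(F_L\otimes\End_0E).
\end{equation}
We normalize $\LL$ to be trivial along the section $E=\OO^2$, and normalize $s_\eta$ so that $s_\eta(\cdot,\OO^2)$ is the canonical section $\theta^3$ of $\OO(3\Xi_\eta)$. The divisor of $s_\eta$ is invariant under the involution, and $\theta^3$ is even, so $s_\eta\in W_\eta\otimes V$. These canonical tensors define the \emph{Oxbury-Pauly map} $\Phi:\bigoplus_\eta W_\eta^\vee\to V$, over all of $\mathcal M_g$.

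\subsection{Quaternion bundles}
Let $0\neq a\in J[2]$, with double cover $q:C_a\to C$ and involution $\sigma$. Since $\det q_*N=\Nm N\otimes a$, direct image gives a map
\[
\iota_a:\Nm^{-1}(a)\longrightarrow M,\qquad N\longmapsto q_*N.
\]
Each component of $\Nm^{-1}(a)$ is a torsor under $A_a$, and $N\mapsto N^2=N\otimes\sigma^*N^{-1}$ maps it onto $A_a$. Splitting the endomorphisms of $q^*q_*N=N\oplus N^{-1}$ into diagonal and off-diagonal parts gives \cite[\S6.2]{PR}
\begin{equation}\label{dihedral}
\End_0(q_*N)=a\oplus q_*N^2 .
\end{equation}
Since $q_*$ preserves cohomology, the polarization $\iota_a^*\LL$ is the restriction of the principal polarization of the Jacobian of $C_a$. It is therefore twice that of $A_a$.

\begin{lemma}\label{quaternion}
Let $\Gamma=\{0,a_1,a_2,a_3\}\subset J[2]$ be an isotropic subgroup of order four. There is a stable bundle $E=E_\Gamma\in M$, varying holomorphically with $t$, such that $\End_0E=a_1\oplus a_2\oplus a_3$. It has the following properties.
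\begin{enumerate}
\item[(i)] $\Gamma$ fixes $E$, and every $\Gamma$-invariant function near $E$ is critical at $E$.
\item[(ii)] For each $k$ we have $E=\iota_{a_k}(N_k)$ for some $N_k$, and the differential of $\iota_{a_k}$ at $N_k$ is an isomorphism onto the summand $H^1(a_k)$ of $T_EM=H^1(\End_0E)$.
\item[(iii)] At $E$ we have $Q=Q_1+Q_2+Q_3$ with $Q_k\in\Sym^2H^1(a_k)$, and the heat operator of $\iota_{a_k}^*\LL^4$ has symbol $\frac14Q_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $a_2\in a_1^\perp$, we can choose a torsion point $N\in\Nm^{-1}(a_1)$ with $N^2=q^*a_2$. By \eqref{dihedral}, $E=q_*N$ has the required $\End_0E$. It is polystable and simple, hence stable. The three summands are orthogonal for the trace form, since $a_i\otimes a_j$ is non-trivial for $i\neq j$.

(i) By stability, the inclusion $a_k\subset\End_0E$ is an isomorphism $\varphi_k:a_k\otimes E\to E$. So $a_k$ fixes $E$, and acts on $T_EM$ through conjugation by the traceless matrix $\varphi_k$. This is $-1$ on $H^1(a_j)$ for $j\neq k$. Hence $\Gamma$ fixes no non-zero covector.

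(ii) After rescaling, $\varphi_k$ makes $E$ a module over $\OO\oplus a_k=q_*\OO$, where $q$ is now the cover attached to $a_k$. Thus $E=q_*N_k$. The differential of direct image is induced on $H^1$ by the inclusion $q_*\OO\subset\End E$, and the tangent space to $\Nm^{-1}(a_k)$ is the anti-invariant part $H^1(a_k)$.

(iii) The decomposition of $Q$ follows from orthogonality. The polarized Jacobian of $C_{a_k}$ is isogenous to the product of its invariant and anti-invariant parts, and the Kodaira-Spencer class of $C_{a_k}$ is pulled back from $C$. By \eqref{rauch}, the symbol for $\iota_{a_k}^*\LL$ is therefore $\omega\mapsto\mu(\Tr_q\omega^2)$ on anti-invariant differentials $\omega$. On $q_*\OO\subset\End E$, the trace $\Tr_q$ of the cover is the matrix trace. So the covector $\omega$ corresponds to the element $\phi\in H^0(a_k\otimes K)$ that acts on $q_*N_k$ as multiplication by $\omega$, and $\Tr_q\omega^2=\tr\phi^2$. The symbol for $\iota_{a_k}^*\LL$ is thus $Q_k$, and that for its fourth power is $\frac14Q_k$.
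\end{proof}

If $\Gamma\subset\eta^\perp$, then \eqref{pfaffian} shows that
\begin{equation}\label{value}
s_\eta(\cdot,E_\Gamma)\ \text{ is a non-zero multiple of }\ \theta_{a_1}\theta_{a_2}\theta_{a_3}.
\end{equation}
Every admissible product $v_{a,b}\in W_\eta$ arises in this way. For $h\geq2$, lift $a$ and $b$ to $\eta^\perp$. For $h=1$, take the three subgroups $\Gamma\subset\eta^\perp$ that contain $\eta$.

\subsection{Bijectivity}

\begin{proposition}[\cite{OP,PR}]\label{bijective}
For every curve, $\Phi$ is an isomorphism, and the subspaces $V_\eta=\Phi(W_\eta^\vee)$ are the eigenspaces of $J[2]$ in $V$.
\end{proposition}

\begin{proof}
By \eqref{value} and Proposition \ref{rigid}, the sections $s_\eta(\cdot,E)$ span $W_\eta$. Hence $\Phi$ is injective on $W_\eta^\vee$. The divisor \eqref{pfaffian} is invariant under the action of $J[2]$ on $M$, so $J[2]$ acts on $V_\eta$ by a character $\chi_\eta$.

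These characters are distinct. To see this, fix $L\in P_\eta\setminus\Xi_\eta$ and pull $s_\eta(L,\cdot)$ back along the $J[2]$-equivariant map $J\to M$, $N\mapsto N\oplus N^{-1}$. By \eqref{pfaffian} and Serre duality its divisor becomes $[2]^*Z_L$, where $Z_L=Z(F_L\otimes N)\subset J$. The class of $Z_L$ depends only on the rank and determinant of $F_L$. It is therefore the class of $Z(\kappa\otimes N)+Z(\kappa\otimes\eta\otimes N)$, for a fixed theta characteristic $\kappa$, and so it determines $\eta$. If $\chi_\eta=\chi_{\eta'}$, the pull-back of $s_\eta(L,\cdot)/s_{\eta'}(L',\cdot)$ to $J$ is $J[2]$-invariant and descends along $[2]$. Then $Z_L\sim Z_{L'}$, so $\eta=\eta'$.

Thus $\Phi$ is injective. The Verlinde formula \cite{Tha} gives
\[
\dim V=3^{g-1}\sum_{j=1}^5\Bigl(\sin\frac{j\pi}6\Bigr)^{2-2g}=\frac{3^g+1}2+(2^{2g}-1)\frac{3^{g-1}+1}2=\sum_\eta\dim W_\eta.\qedhere
\]
\end{proof}

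\subsection{Flatness on each summand}
Since flatness is a closed condition, we assume from now on that $S$ lies in the dense open set of curves on which no even theta characteristic has a section.

All the $\Xi_\eta$ are then irreducible. This is clear if $\eta=0$ or $g=2$. If $g\geq3$ the curve is not hyperelliptic, and Mumford \cite[\S7]{Mum74} shows that $A_\eta$ is then a Jacobian or has $\dim\operatorname{Sing}\Xi_\eta\leq g-5$. Either property implies irreducibility.

The tensor product of the connections $\nabla_3$ on $W_\eta$ and $D$ on $V$ is $\DD=D-\frac13\Delta$, where $D$ acts with $z$ held fixed.

\begin{proposition}\label{summand}
For each $\eta\in J[2]$ there is a function $\ell_\eta\in\OO_S$ such that $\DD s_\eta=\ell_\eta s_\eta$.
\end{proposition}

\begin{proof}
Write $s=s_\eta$. As $D$ commutes with $J[2]$, it preserves $V_\eta$. The tensor $s\in W_\eta\otimes V_\eta$ is non-degenerate, so $\DD s=(B\otimes1)s$ for a unique endomorphism $B$ of $W_\eta$. By \eqref{value} and Proposition \ref{rigid}, it suffices to prove
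\begin{equation}\label{goal}
(\DD s)(\cdot,E)\in\OO_S\,s(\cdot,E)
\end{equation}
for $E=E_\Gamma$ with $\Gamma\subset\eta^\perp$.

Put $\theta_k=\theta_{a_k}$ and $v=\theta_1\theta_2\theta_3$. As a frame of $\LL^4$ near $E$, take a section in $V_\eta$ that does not vanish at $E$. Then $s$ becomes a function $f(z,m)$ that is $\Gamma$-invariant in $m\in M$, hence critical at $m=E$. We rescale the frame by a function of $t$ so that $f(\cdot,E)=v$, and put
\[
H_k(z)=Q_k\cdot\Hess_Ef(z,\cdot).
\]
By \eqref{critical} and Lemma \ref{quaternion}(iii),
\begin{equation}\label{first}
(\DD s)(\cdot,E)\equiv\nabla_3v-\tfrac16(H_1+H_2+H_3)\pmod{\OO_S\,v}.
\end{equation}

We compute $H_k$ on a Prym variety. Put $a=a_k$, and let $Y$ be the component of $\Nm^{-1}(a)$ containing $N_k$. By \eqref{pfaffian} and \eqref{dihedral}, the pull-back of $s$ to $P_\eta\times Y$ factors as $\theta_k\psi$, where
\[
2\dv\psi=Z(F_L\otimes q_*N^2).
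\]
Here $\psi$ is a section of the exterior product of a line bundle of order two on $P_\eta$ and the line bundle $\iota_a^*\LL^4$ of order eight on $Y$. This product has $h^0=2^h8^{g-1}$.

Let $b\in\eta^\perp\cap a^\perp$, and let $y\in A_a$ satisfy $y^2=q^*b$. Translation by $(b,y)$ tensors both $F_L$ and $q_*N^2$ with $b$, so it preserves $\dv\psi$. The image of $\eta^\perp\cap a^\perp$ in $A_\eta[2]\times A_a[2]$ is isomorphic to $a^\perp$ if $\eta=0$, to $a^\perp/\{0,a\}$ if $\eta=a$, and to $\eta^\perp\cap a^\perp$ otherwise. In each case it has order $2^{h+g-1}$. There are $4^{g-1}$ choices of $y$ for each $b$, so these translations form a group of order $2^h8^{g-1}$.

Lemma \ref{descent} therefore gives $(D_Y-\frac12\Delta)\psi\in\OO_S\,\psi$, where $D_Y$ is a heat operator on $\iota_a^*\LL^4$. In the pulled-back frame, $\psi(z,\cdot)=\iota_a^*f(z,\cdot)/\theta_k(z)$ is critical at $N_k$, with value $\theta_i\theta_j$. Evaluating at $N_k$ by \eqref{critical} and Lemma \ref{quaternion}, and multiplying by $\theta_k$, we find
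\begin{equation}\label{second}
\tfrac14H_k\equiv\theta_k\nabla_2(\theta_i\theta_j)\pmod{\OO_S\,v}.
\end{equation}
Substituting \eqref{second} into \eqref{first} gives
\[
(\DD s)(\cdot,E)\equiv\nabla_3v-\frac23\sum_k\theta_k\nabla_2(\theta_i\theta_j)\pmod{\OO_S\,v}.
\]
The right-hand side is zero by Lemma \ref{leibniz}, which proves \eqref{goal}.
\end{proof}

\section{The direct sum and its monodromy}\label{direct}

\subsection{The Mumford-Welters connection on the sum}\label{sum}
Projective connections on the $W_\eta$ determine one on their sum only after the summands have been normalized relative to each other. We do this with theta constants.

A fixed point $x$ of the involution of $P_\eta$ is a half-period, and we write $\vartheta_x=\theta_x(0)$. Let $\eta\neq0$. If $\kappa$ and $\kappa\eta=\kappa\otimes\eta$ are both even theta characteristics, then $p^*\kappa$ is such a point of $P_\eta$. The Schottky-Jung relations (\cite{FR}, \cite[\S5]{Mum74}) state that there is a nowhere vanishing holomorphic function $r_\eta$ on Teichm\"uller space such that, for all these $\kappa$,
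\begin{equation}\label{SJ}
\vartheta_{p^*\kappa}^2=r_\eta\,\vartheta_\kappa\vartheta_{\kappa\eta},
\end{equation}
up to constant roots of unity depending on $\kappa$ and on the homology bases. For $\eta=0$ we put $p^*\kappa=\kappa$ and $r_0=1$.

The space $W_\eta$ has a basis annihilated by $\nabla_3$, consisting of the even parts $\Theta_{\eta,m}$ of the functions $\theta\genfrac[]{0pt}{}{m}{0}(3z,3\tau)$, for $m\in(\frac13\ZZ/\ZZ)^h/{\pm1}$. On Teichm\"uller space, the \emph{Mumford-Welters connection} on $\mathbb W$ is the projective connection defined by the frame
\[
w_{\eta,m}=r_\eta\,\Theta_{\eta,m}.
\]
It is flat, and it restricts to the usual projective connection on each summand.

\begin{lemma}\label{monodromy}
This connection descends to $\mathcal M_g$ and has finite monodromy.
\end{lemma}

\begin{proof}
As a meromorphic function on $P_\eta$, and up to a root of unity, the section $w_{\eta,m}$ of $\OO(3\Xi_\eta)$ is
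\[
\frac{\vartheta_{p^*\kappa}^2\,\Theta_{\eta,m}}{\theta^3}\cdot\frac1{\vartheta_\kappa\vartheta_{\kappa\eta}}.
\]
We apply the theta transformation formula \cite[\S8.6]{BL} to a change of symplectic bases. The first factors have weight $1+\frac12-\frac32=0$, so they change by a constant matrix. Up to a root of unity, the second factor is multiplied by $\det(c\tau_C+d)^{-1}$, where $\tau_C$ is the period matrix of $C$. This multiplier is the same for all $\eta$, so the projective connection is unchanged.

The constant matrices and roots of unity are trivial on suitable congruence subgroups. The mapping classes that fix $J[2]$ act on the lattice of each $A_\eta$, up to a sign that acts trivially on $W_\eta$. Those that act through the congruence subgroups for every $\eta$ form a subgroup of finite index with trivial projective monodromy.
\end{proof}

\begin{remark}
This agrees with the construction in \cite[\S5.2]{BBMP25}. An extension of the projective connections on the summands is determined by the connection it induces on the line bundle $(\det W_\eta)^{\rk W_0}\otimes(\det W_0)^{-\rk W_\eta}$ over $\mathcal R_g$. In \cite{BBMP25} the extension is fixed by identifying determinants, that is, by declaring a trivialization of a power of this line bundle to be horizontal. By Lemma \ref{monodromy}, our connection is of this kind. For $g\geq3$ the trivialization is unique up to a constant, since the Satake compactification shows that holomorphic functions on $\mathcal M_g$, and hence on $\mathcal R_g$, are constant. For $g=2$ a trivialization has to be specified, and \eqref{SJ} specifies it.
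\end{remark}

\subsection{Comparison of the summands}
One more evaluation at a quaternion bundle relates the functions $\ell_\eta$ of Proposition \ref{summand}.

\begin{proposition}\label{compare}
We have $\ell_\eta=\ell_0+\partial_t\log r_\eta$.
\end{proposition}

\begin{proof}
Let $\eta\neq0$. Choose a Lagrangian subgroup $\Lambda\subset J[2]$ containing $\eta$, and a theta characteristic $\kappa$ such that $\kappa\otimes a$ is even for all $a\in\Lambda$. (In a suitable symplectic basis these are the characteristics $\genfrac[]{0pt}{}{0}{*}$.) Let $\Gamma\subset\Lambda$ have order four, and put $E=E_\Gamma$.

Let $(\epsilon,x)$ be one of $(0,\kappa)$, $(\eta,p^*\kappa)$ and $(0,\kappa\eta)$. By our assumption on $S$, none of the half-periods $x$, $x+a_k$ lies on $\Xi_\epsilon$. Let $f_x\in V_\epsilon$ be the multiple of $s_\epsilon(x,\cdot)$ that takes the value $1$ at $\OO^2$.

Move the origin of $P_\epsilon$ to $x$ by the usual shift of characteristics, which commutes with $\nabla_3$ and replaces $\theta^3$ by $\theta_x^3$. Then $s_\epsilon(0,\cdot)=\vartheta_x^3f_x$, and by \eqref{value} the function $s_\epsilon(\cdot,E)$ is a non-zero multiple of $\prod_k\theta_{x+a_k}$. These three factors are even and non-zero at $z=0$, so the classical heat equation gives
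\[
\frac{\Delta s_\epsilon}{s_\epsilon}(0,E)=\sum_k\frac{\Delta\theta_{x+a_k}}{\theta_{x+a_k}}(0)=\sum_k\partial_t\log\vartheta_{x+a_k}.
\]
Proposition \ref{summand}, evaluated at $(0,E)$, now reads
\begin{equation}\label{logder}
\frac{Df_x}{f_x}(E)=\ell_\epsilon-3\,\partial_t\log\vartheta_x+\frac13\sum_k\partial_t\log\vartheta_{x+a_k}.
\end{equation}

We have $F_{p^*\kappa}=\kappa\oplus\kappa\eta$, while $F_\kappa=\kappa\oplus\kappa$ and $F_{\kappa\eta}=\kappa\eta\oplus\kappa\eta$. Comparing divisors by \eqref{pfaffian}, and values at $\OO^2$, gives $f_{p^*\kappa}^2=f_\kappa f_{\kappa\eta}$. In the frame $f_\kappa$, our three sections are therefore $1$, $u$ and $u^2$, for a function $u$ with $u(E)\neq0$. As $u^2$ is $\Gamma$-invariant, $u$ is critical at $E$. Hence \eqref{critical} gives
\[
2\,\frac{Df_{p^*\kappa}}{f_{p^*\kappa}}(E)=\frac{Df_\kappa}{f_\kappa}(E)+\frac{Df_{\kappa\eta}}{f_{\kappa\eta}}(E).
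\]
Substitute \eqref{logder}, and apply \eqref{SJ} to $\kappa$ and to the three $\kappa\otimes a_k$. The result is
\[
2\ell_\eta-2\ell_0-3\,\partial_t\log r_\eta+\partial_t\log r_\eta=0.\qedhere
\]
\end{proof}

\subsection{Conclusions}

\maintheorem

\begin{proof}
The map is an isomorphism by Proposition \ref{bijective}. Write $s_\eta=\sum_mw_{\eta,m}\otimes e_{\eta,m}$, so that $(e_{\eta,m})$ is the image under $\Phi$ of the frame dual to $(w_{\eta,m})$. Since $\nabla_3w_{\eta,m}=(\partial_t\log r_\eta)\,w_{\eta,m}$, Propositions \ref{summand} and \ref{compare} give
\[
De_{\eta,m}=(\ell_\eta-\partial_t\log r_\eta)\,e_{\eta,m}=\ell_0\,e_{\eta,m}
\]
for all $\eta$ and $m$. So along $S$ the two connections differ by the scalar form $\ell_0\,dt$. This holds for every small disc in a dense open subset of Teichm\"uller space, and the theorem follows by continuity.
\end{proof}

Lemma \ref{monodromy} now yields the following.

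\maincorollary

\end{document}
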